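\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hB}{\hat{\mathcal B}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{A short proof of Harrison's solution to Plateau's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Plateau's problem asks for a surface of least area with a prescribed boundary. Using the operator calculus of differential chains, Harrison solved a version of it that admits nonorientable surfaces and multiple junctions. We give a short, self-contained proof of her theorem in every dimension and codimension. The boundary condition forces each competitor to be a fixed chain plus the boundary of a positive measure, and its area is the mass of that measure. Compactness therefore reduces to weak compactness of measures. One estimate, obtained by displacing a linking sphere at random, shows both that limits span and that they have positive area.
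\end{abstract}

\section{Introduction}

To pose Plateau's problem for a closed curve $\gamma$, one must choose a class of surfaces, a notion of area, and a meaning for ``spanning $\gamma$''. An existence theorem then has to settle three questions.
\begin{enumerate}
\item Is $\gamma$ spanned by some surface of the class?
\item Are the areas of the spanning surfaces bounded away from zero?
\item Is their infimum attained?
\end{enumerate}

Douglas \cite{Dou} answered them for parametrized disks, Federer and Fleming \cite{FF} for integral currents, and Reifenberg \cite{Rei} for sets satisfying a homological condition. Harrison \cite{Har} treated M\"obius strips and triple junctions within a single class, the limits of \emph{integral dipole chains}. She required a spanning surface to meet every loop that links $\gamma$ once. Her proof passes through products of chains, a Poincar\'e lemma, the restriction of chains to almost every cube, a projection estimate, and the construction of finite $\varepsilon$-nets.

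Harrison and Pugh \cite{HP} went on to find minimizing sets with soap film regularity. De Lellis, Ghiraldin and Maggi \cite{DGM} reproved that result using Radon measures, comparison surfaces, monotonicity and Preiss's theorem. De Philippis, De Rosa and Ghiraldin \cite{DDG} reached higher codimension by means of a deformation theorem. In codimension one there are also approaches through sets of finite perimeter \cite{MNR,Tis}. These later works describe the structure of minimizers. The theorem of \cite{Har} does not, and we do not address that question.

Here is Harrison's theorem in informal terms. The precise statement is Theorem \ref{main}.

\begin{thm}\label{rough}
Let $\gamma$ be a smoothly embedded closed curve in $\R^3$, or more generally a closed oriented submanifold of $\R^n$ of codimension at least two. Among the limits of integral dipole chains spanning $\gamma$ there is one of least area. It spans $\gamma$ and its area is positive. Every piecewise smooth spanning surface is represented among the competitors with its usual area, whatever its genus, orientability or junctions.
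\end{thm}

The class of competitors is the one used in the proofs of \cite{Har}. The definition printed there, if read literally, gives a larger class on which area is unbounded below; see Remarks \ref{rem}(a).

Our proof rests on two facts. The first is that the boundary condition forces a dipole chain to equal $E_Y\wt\gamma+\partial\wt\mu$, where the first term is fixed and $\mu$ is the area measure of its cells (Lemma \ref{rigid}). The second is that a spanning $k$-surface has area at least $\delta r^k$ in some cube of size $r$ on any given link, for every small $r$ (Proposition \ref{conc}). This inequality survives weak limits. These facts replace all the constructions from \cite{Har} listed above, and they require no monotonicity, rectifiability or deformation theorem. A separate construction (Lemma \ref{box}) supplies the competitors.

The closest earlier work is \cite{HP}, where positive top-dimensional chains are identified with measures, and \cite{DGM}, where weak limits of area measures take the place of chains. Both ideas are used here. Lemma \ref{local} is a weak form of the Lov\'asz local lemma \cite{EL}. Gromov and Guth \cite{GG} used the same conditional probability argument to perturb embeddings, and intersection estimates for random translates appear in \cite{Gut}. We have not seen these tools applied to the spanning condition before. Numbered references to \cite{Har} follow the arXiv version.

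\section{Differential chains and their operators}

Throughout, $1\le k\le n-1$ and $j=n-k$. The boundary $\gamma\subset\R^n$ is a nonempty, smooth, closed, oriented $(k-1)$-dimensional submanifold; if $k=1$, its signs sum to zero. Let $\Omega$ be an open coordinate cube containing $\gamma$. The case written out in \cite{Har} is $n=3$, $k=2$, $j=1$. For $j>1$ we use $j$-vector fields in place of vector fields, as indicated there, and linking spheres as in \cite{DDG}.

\subsection{The $B^r$ norm}

A \emph{Dirac $d$-chain} is a finite sum of elements $(p;\alpha)$ with $p\in\Omega$ and $\alpha\in\Lambda_d\R^n$. Put $\Delta_u(p;\alpha)=(p+u;\alpha)-(p;\alpha)$. For $r\geq1$, the $B^r$ norm is the largest seminorm satisfying
\[
\|\Delta_{u_1}\cdots\Delta_{u_s}(p;\alpha)\|\le |u_1|\cdots|u_s|\,\|\alpha\|\qquad(0\le s\le r)
\]
whenever the points involved lie in $\Omega$. The completion is the space $\hB^r_d$ of \emph{differential chains} \cite{OC}.

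A linear functional on Dirac chains is just a pointwise defined $d$-form. It is bounded exactly when its difference quotients of orders $0,\dots,r$ are bounded. By mollification, this means that the form is of class $C^{r-1,1}(\overline\Omega)$. So, by the Hahn--Banach theorem, we may regard $\hB^r_d$ as a closed subspace of the dual of the space of $C^{r-1,1}$ forms, with an equivalent norm. The \emph{support} $|J|$ of a chain is its support as a distribution on $\R^n$.

\subsection{Operators}

A \emph{cell} is a smoothly embedded, oriented, closed cube $\tau$. For $\tau\subset\Omega$, Riemann sums define a chain $\wt\tau$ of class $B^1$ with $\wt\tau(\omega)=\int_\tau\omega$. Cells of other shapes can be cut into these. Indeed, a simplex with barycentric coordinates $\lambda_a$ is the union of the cubes $\{\lambda_a=\max_b\lambda_b\}$, with coordinates $\lambda_b/\lambda_a$.

For a Lipschitz $j$-vector field $X$, \emph{boundary}, \emph{extrusion} and \emph{prederivative} are given by
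\[
\partial J(\omega)=J(d\omega),\qquad E_XJ(\omega)=J(i_X\omega),\qquad P_X=\partial E_X+E_X\partial,
\]
where $i_X\omega=\omega(X\wedge\cdot)$. The operator $\partial:\hB^r_d\to\hB^{r+1}_{d-1}$ is bounded because exterior differentiation is. We apply $E_X$ only to finite sums of cells.

\subsection{Measures}

A \emph{measure} will mean a finite positive Borel measure $\mu$ on $\overline\Omega$, with mass $\|\mu\|=\mu(\overline\Omega)$. Measures carry the weak topology defined by $C(\overline\Omega)$. It is metrizable, mass is continuous, and the sets $\{\|\mu\|\le c\}$ are compact.

\begin{lem}\label{cont}
The formula $\wt\mu(f\,dV)=\int f\,d\mu$ defines a continuous map $\mu\mapsto\wt\mu$ from measures to $\hB^1_n$.
\end{lem}

\begin{proof}
By the Arzel\`a--Ascoli theorem, the unit ball of $C^{0,1}(\overline\Omega)$ is compact in $C(\overline\Omega)$. A weakly convergent sequence of measures therefore converges uniformly on it. Finitely supported measures in $\Omega$ are weakly dense and give Dirac chains, so $\wt\mu\in\hB^1_n$.
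\end{proof}

\section{Integral dipole chains}

\begin{defn}
A \emph{surface} $M$ is a finite list of $k$-cells $\tau_i$, which may overlap. Put $|M|=\bigcup\tau_i$ and $\mu_M=\sum\cH^k|_{\tau_i}$. The \emph{area} of $M$ is $\sum\cH^k(\tau_i)$.

A \emph{framing} of a $k$-cell with unit tangent $k$-vector $\alpha$ is a Lipschitz $j$-vector field $X$ such that $X\wedge\alpha=e_1\wedge\dots\wedge e_n$ on the cell. An \emph{integral dipole chain} is a sum $S=\sum P_{X_i}\wt\tau_i\in\hB^2_{n-1}$, where $M=(\tau_i)$ is a surface in $\Omega$ and $X_i$ frames $\tau_i$.
\end{defn}

Every cell is framed by its unit normal $j$-vector. The framing condition gives $\sum E_{X_i}\wt\tau_i=\wt\mu_M$, so that
\begin{equation}\label{split}
S=e+\partial\wt\mu_M,\qquad e:=\sum E_{X_i}\partial\wt\tau_i .
\end{equation}
We call $e$ the \emph{edge term}.

\subsection{The boundary condition}

Fix $q\in\Omega\setminus\gamma$ and a smooth $j$-vector field $Y$ near $\gamma$ with $(x-q)\wedge Y(x)=0$ on $\gamma$. For $j=1$, Harrison takes $Y(x)=(q-x)/|q-x|$. Her boundary condition is $\partial S=P_Y\wt\gamma$. For a measure $\mu$, define
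\[
T_\mu:=E_Y\wt\gamma+\partial\wt\mu\in\hB^2_{n-1}.
\]
By Lemma \ref{cont}, $T_\mu$ depends continuously on $\mu$. Since $\partial\wt\gamma=0$, we always have $\partial T_\mu=P_Y\wt\gamma$.

\begin{lem}\label{rigid}
If the integral dipole chain \eqref{split} satisfies $\partial S=P_Y\wt\gamma$, then $S=T_{\mu_M}$.
\end{lem}

\begin{proof}
The chain $R=S-T_{\mu_M}=e-E_Y\wt\gamma$ has zero boundary. That it vanishes is a case of Federer's support theorem \cite[4.1.20]{Fed}, which we prove directly.

Let $\Sigma$ be the union of $\gamma$ and the faces of the $\tau_i$. There are finite signed measures $R_1,\dots,R_n$ on $\Sigma$ such that $R(i_\xi dV)=\sum_a\int\xi_a\,dR_a$ for vector fields $\xi$. The equation $\partial R=0$ gives $D_aR_b=D_bR_a$ as distributions on $\R^n$. Let $\Gamma$ be the fundamental solution of the Laplacian. Then $u=\sum_aD_a\Gamma*R_a$ is locally integrable, and $D_bu=\sum_aD_a\Gamma*D_aR_b=R_b$. So $u$ is locally constant off $\Sigma$. Now $\Sigma$ is a finite union of cells of dimension $k-1\le n-2$, so its complement is connected and has full measure. Hence $u$ is constant almost everywhere and $R=0$.
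\end{proof}

\subsection{Prescribing the edge term}

We next show that any surface can be made to satisfy the boundary condition by attaching thin boxes along $\gamma$ and along its edges.

\begin{lem}\label{box}
Let $\sigma\subset\Omega$ be a $(k-1)$-cell and $Z$ a Lipschitz $j$-vector field. There are framed surfaces in $\Omega$ of arbitrarily small area with edge term $E_Z\wt\sigma$.
\end{lem}

\begin{proof}
Choose smooth coordinates $t_1,\dots,t_n$ near $\sigma$ in which $\sigma=[0,1]^{k-1}\times\{0\}$. Expand $Z$ in the coordinate vector fields $w_1,\dots,w_n$. Terms containing some $w_a$ with $a<k$ contribute nothing to $E_Z\wt\sigma$. Edge terms add, so after permuting $t_k,\dots,t_n$ we may assume $Z=f\,w_{k+1}\wedge\dots\wedge w_n$.

For small $h$, the $(k+1)$-cell $\Pi=[0,1]^{k-1}\times[0,h]^2\times\{0\}$ lies in $\Omega$, and its faces have total area $O(h)$. These faces, with the boundary orientation, form our surface. Rescale $t_k$ and $t_{k+1}$ so that $\Pi=[0,1]^{k+1}\times\{0\}$, and put
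\[
W=\sum_{a\le k+1}(2t_a-1)\,|\nabla t_a|\,w_a,
\]
with gradients taken within $\Pi$. On each face, $W$ has component $1$ along the outer unit normal $\pm\nabla t_a/|\nabla t_a|$. Hence $X=N\wedge W$ frames every face, where $N$ is the suitably oriented unit normal $(j-1)$-vector of $\Pi$ (a sign if $j=1$). The edge term is $E_X\partial\partial\wt\Pi=0$.

On the single face $\tau=\{t_k=0\}$, add $\pm(1-t_{k+1})Z$ to $X$. The added field has the factor $w_{k+1}$, which is tangent to $\tau$, so we still have a framing. Moreover $w_{k+1}$ is tangent to all faces of $\tau$ but two. One is $\{t_{k+1}=1\}$, where the added field vanishes, and the other is $\sigma$. With the right choice of sign, the edge term becomes $E_Z\wt\sigma$.
\end{proof}

\begin{cor}\label{repair}
Every surface $M$ in $\Omega$ can be enlarged, by cells of arbitrarily small total area, to a surface $M'$ in $\Omega$ for which $T_{\mu_{M'}}$ is an integral dipole chain.
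\end{cor}

\begin{proof}
Frame $M$ in any way, with edge term $e$. Then $E_Y\wt\gamma-e$ is a finite sum of chains $E_Z\wt\sigma$. Apply Lemma \ref{box} to each and use \eqref{split}.
\end{proof}

\section{The area functional}

The area of $S\in\hB^2_{n-1}$ is defined in \cite[\S7]{Har} as the integral of $dV$ over the cone on $S$ with vertex $q$. For an element $(p;\alpha)$ this integral is $\int_0^1t^{n-1}dV((p-q)\wedge\alpha)\,dt$. The definition therefore reads
\[
A(S):=S(\theta),\qquad \theta=\tfrac1n\,i_{x-q}\,dV .
\]
Thus $A$ is linear and continuous. Since $d\theta=dV$, and $i_Y\theta=0$ on $\gamma$, we have
\begin{equation}\label{area}
A(T_\mu)=\|\mu\|.
\end{equation}

\section{Existence of area minimizers}

\subsection{Spanning surfaces}

A \emph{link} is a smoothly embedded oriented $j$-sphere in $\R^n\setminus\gamma$ whose linking number with $\gamma$ is one. Small normal spheres around the points of $\gamma$ are examples.

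\begin{defn}\label{class}
A surface $M$ \emph{spans} $\gamma$ if $|M|$ meets every link. A chain $S\in\hB^2_{n-1}$ \emph{spans} $\gamma$ if $\partial S=P_Y\wt\gamma$ and $|S|$ meets every link. We write
\begin{itemize}
\item $\cS$ for the closure in $\hB^2_{n-1}$ of the set of spanning integral dipole chains;
\item $\cM$ for the weak closure of $\{\mu_M: M \text{ is a spanning surface in }\Omega\}$;
\item $m$ for the infimum of the areas of all spanning surfaces in $\R^n$.
\end{itemize}
\end{defn}

A surface that bounds $\gamma$ modulo some integer $p\ge2$ spans $\gamma$, since a sphere that misses it has linking number divisible by $p$. This covers all compact immersed surfaces with boundary $\gamma$, orientable or not ($p=2$), and those with consistently oriented triple junctions ($p=3$). It also shows that $m<\infty$: triangulate $\R^n$ smoothly with $\gamma$ as a subcomplex, and take the simplices of a finite chain bounded by $\gamma$.

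\subsection{A lower bound on area at every scale}

\begin{lem}\label{local}
Consider finitely many independent random variables and finitely many events. Suppose that each event is determined by at most $D$ of the variables, and that each variable is used by at most $D$ events. If every event has probability less than $(2D)^{-D}$, then some outcome avoids all of them.
\end{lem}

\begin{proof}
Fix the variables one at a time. By Markov's inequality, the chance that the next variable raises the conditional probability of a given event above $2D$ times its current value is at most $1/(2D)$. So some value does this to none of the at most $D$ events that use the variable. Choose such a value. At the end, each conditional probability is $0$ or $1$, and it is less than $(2D)^D(2D)^{-D}=1$.
\end{proof}

Given a link $\ell$, let $\cQ_r$ be the finite set of closed cubes of the lattice $r\mathbb Z^n$ that meet $\ell$. Write $3Q$ for the closed cube concentric with $Q$ and of side $3r$.

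\begin{prop}\label{conc}
For each link $\ell$ there is $\delta>0$ such that
\[
\max_{Q\in\cQ_r}\mu(3Q)\ge\delta r^k
\qquad\text{for all }\mu\in\cM\text{ and }0<r<\operatorname{dist}(\ell,\gamma).
\]
\end{prop}

\begin{proof}
The left side is weakly upper semicontinuous in $\mu$, so we may assume $\mu=\mu_M$ for a spanning surface $M=(\tau_i)$. As $\ell$ is smooth and compact, there is $C=C(\ell)$ with $\cH^j(\ell\cap Q)\le Cr^j$ for all $r$ and all $Q\in\cQ_r$.

Let $D=3^n$. For $Q\in\cQ_r$ choose a smooth $\phi_Q:\R^n\to[0,1]$ that equals $1$ on $Q$, is supported in the interior of $3Q$, and satisfies $|\nabla\phi_Q|\le2/r$. At most $D$ of these functions are nonzero on any one lattice cube. Let the vectors $v_Q$ be independent and uniformly distributed in the ball of radius $r/(4D)$ about $0$, and set
\[
F(x)=x+\sum_{Q\in\cQ_r}\phi_Q(x)\,v_Q .
\]
The map $F-\mathrm{id}$ is bounded by $r/4$ and is $\frac12$-Lipschitz. So $F$ is a diffeomorphism, $F(Q)\subset3Q$, and the straight homotopy from $\ell$ to $F(\ell)$ misses $\gamma$. Hence $F(\ell)$ is a link, and for every outcome one of the events
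\[
H_Q=\{F(\ell\cap Q)\text{ meets }|M|\}
\]
occurs. The event $H_Q$ uses $v_{Q'}$ only if $Q'$ touches $Q$. By Lemma \ref{local}, some $Q$ has $\mathbb P(H_Q)\ge(2D)^{-D}$.

Fix this $Q$ and condition on all variables except $v_Q$. On $Q$ we have $F=G+v_Q$, where $G$ is a fixed smooth $2$-Lipschitz map. If $H_Q$ occurs, then $v_Q$ lies in the image of one of the maps
\[
(\tau_i\cap3Q)\times(\ell\cap Q)\to\R^n,\qquad (y,x)\mapsto y-G(x).
\]
The manifolds $\tau_i\times\ell$ have dimension $k+j=n$, and these maps have Jacobian at most $2^j$. Their images thus have total volume at most $2^jCr^j\mu_M(3Q)$. Writing $b_n$ for the volume of the unit ball, we obtain
\[
(2D)^{-D}\le\mathbb P(H_Q)\le\frac{2^jCr^j\mu_M(3Q)}{b_n\,(r/4D)^n}.
\]
Since $n-j=k$, this is the required inequality.
\end{proof}

\begin{cor}\label{spans}
If $\mu\in\cM$, then $\mu\ne0$ and $T_\mu$ spans $\gamma$.
\end{cor}

\begin{proof}
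Links exist, so $\mu\neq0$ by Proposition \ref{conc}. We know that $\partial T_\mu=P_Y\wt\gamma$. Suppose a link $\ell$ misses $|T_\mu|$, and let $U$ be a connected open neighborhood of $\ell$ disjoint from $|T_\mu|\cup\gamma$. In $U$ we have $\partial\wt\mu=0$, which says that all first derivatives of the distribution $\mu$ vanish. So in $U$ the measure $\mu$ is a constant $\lambda$ times Lebesgue measure. Proposition \ref{conc} now gives $\lambda(3r)^n\ge\delta r^k$ for all small $r$. This is impossible, since $k<n$.
\end{proof}

\subsection{Compactness}

\begin{thm}\label{compact}
We have $\cS=\{T_\mu:\mu\in\cM\}$. Every element of $\cS$ spans $\gamma$, and $\cS_c:=\{S\in\cS:A(S)\le c\}$ is compact in $\hB^2_{n-1}$ for every $c$.
\end{thm}

\begin{proof}
A spanning integral dipole chain equals $T_{\mu_M}$ by Lemma \ref{rigid}. Its support lies in $|M|$, so $M$ spans. If a sequence of such chains converges, the measures have bounded mass by \eqref{area}. A subsequence of them converges to some $\mu\in\cM$, and the limit of the chains is $T_\mu$.

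Conversely, let $M$ be a spanning surface in $\Omega$. The surfaces $M'$ of Corollary \ref{repair} also span, so by Corollary \ref{spans} the $T_{\mu_{M'}}$ are spanning integral dipole chains. They approximate $T_{\mu_M}$, which therefore lies in $\cS$. By continuity, $T_\mu\in\cS$ for all $\mu\in\cM$.

Corollary \ref{spans} now shows that every element of $\cS$ spans. By \eqref{area}, $\cS_c$ is a continuous image of the compact set $\{\mu\in\cM:\|\mu\|\le c\}$.
\end{proof}

\begin{thm}\label{main}
There is a measure $\mu_0$, independent of $\Omega$, $q$ and $Y$, such that $S_0=T_{\mu_0}$ belongs to $\cS$, spans $\gamma$, and satisfies
\[
A(S_0)=\min_{S\in\cS}A(S)=m\in(0,\infty).
\]
Each spanning surface $M$ in $\Omega$ is represented in $\cS$ by the chain $T_{\mu_M}$, which has support $|M|$ and the same area as $M$.
\end{thm}

\begin{proof}
Let $K=\prod I_a$ be the smallest closed coordinate box containing $\gamma$. Choose spanning surfaces $M_i$ whose areas tend to $m$. We may assume that $M_i$ lies within distance $1/i$ of $K$. To arrange this, apply a diffeomorphism $x\mapsto(f_1(x_1),\dots,f_n(x_n))$ of $\R^n$, where $f_a$ is the identity on $I_a$, $0<f_a'\le1$, and $f_a'$ is sufficiently small outside a small neighborhood of $I_a$. Such a map permutes the links and does not increase area.

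A subsequence of $\mu_{M_i}$ converges weakly to a measure $\mu_0$ on $K$ of mass $m$. Every admissible $\Omega$ contains $K$, so $\mu_0\in\cM$. By Corollary \ref{spans}, $m>0$. Every element of $\cM$ has mass at least $m$. Theorem \ref{compact} and \eqref{area} now give all the assertions except the one about support.

For that, small links show that $\gamma\subset|M|$, whence $|T_{\mu_M}|\subset|M|$. In a ball disjoint from $|T_{\mu_M}|\cup\gamma$, the singular measure $\mu_M$ is a multiple of Lebesgue measure, as in Corollary \ref{spans}, and so it vanishes. Thus $|T_{\mu_M}|$ contains $|M|\setminus\gamma$, and hence also its closure $|M|$.
\end{proof}

This proves Theorem \ref{rough}. In \cite{Har} one minimizes over $\cS_c$, where $c$ is the area of the Federer--Fleming solution for a curve in $\R^3$. That solution is a smooth embedded surface with boundary $\gamma$ \cite{HS}, so $c\ge m$ and $S_0\in\cS_c$. Theorems \ref{compact} and \ref{main} therefore contain the lower bound, the compactness theorem, the existence theorem, and the independence of the choices of $q$ and the cube in \cite[8.2.1 and 8.3.2--8.3.4]{Har}.

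\begin{remarks}\label{rem}\mbox{}
\begin{itemize}
\item[(a)] \emph{The class of competitors.} Definition \ref{class} requires the approximating dipole chains to span. The proofs of \cite[8.1.2, 8.2.1 and 8.3.4]{Har} assume this too. The wording of \cite[Definition 8.1.3]{Har}, however, asks only that the limit span, and under that reading no minimizer exists.

To see this, let $\overline{\mathcal I}$ be the closure of the set of all integral dipole chains. By Lemma \ref{box} and \eqref{split}, it contains every $E_Z\wt\sigma$. Shrinking $\sigma$ and rescaling $Z$ shows that it contains every $(n-1)$-element $(p;\alpha)$. It is closed under addition, so $\overline{\mathcal I}=\hB^2_{n-1}$. For a spanning surface $M$ and any real $t\neq0$, the chain $E_Y\wt\gamma+t\,\partial\wt\mu_M$ then lies in $\overline{\mathcal I}$, spans $\gamma$, and has area $t\|\mu_M\|$.

\item[(b)] \emph{Smaller classes.} One may put further conditions on the approximating chains, for instance that their cells do not overlap. The limits then form a closed subset of $\cS$. By Theorem \ref{compact}, every nonempty closed subset of $\cS$ contains an element of least area.

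\item[(c)] \emph{Why every scale is used.} Sweeping out a tube by parallel links, as in \cite[8.1.2]{Har} and \cite{DGM}, shows that the support of each $\mu\in\cM$ meets every link. The spanning condition concerns the support of $\partial\wt\mu$, which is smaller if $\mu$ is a positive multiple of Lebesgue measure on some open set. Proposition \ref{conc} shows that such a set cannot contain a link.
\end{itemize}
\end{remarks}

\begin{thebibliography}{DGM17}

\bibitem[DGM17]{DGM} C. De Lellis, F. Ghiraldin and F. Maggi, \emph{A direct approach to Plateau's problem}, J. Eur. Math. Soc. \textbf{19} (2017), 2219--2240.

\bibitem[DDG16]{DDG} G. De Philippis, A. De Rosa and F. Ghiraldin, \emph{A direct approach to Plateau's problem in any codimension}, Adv. Math. \textbf{288} (2016), 59--80.

\bibitem[Dou31]{Dou} J. Douglas, \emph{Solution of the problem of Plateau}, Trans. Amer. Math. Soc. \textbf{33} (1931), 263--321.

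\bibitem[EL75]{EL} P. Erd\H{o}s and L. Lov\'asz, \emph{Problems and results on $3$-chromatic hypergraphs and some related questions}, Infinite and Finite Sets, North-Holland, 1975, 609--627.

\bibitem[Fed69]{Fed} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem[FF60]{FF} H. Federer and W. H. Fleming, \emph{Normal and integral currents}, Ann. of Math. \textbf{72} (1960), 458--520.

\bibitem[GG12]{GG} M. Gromov and L. Guth, \emph{Generalizations of the Kolmogorov--Barzdin embedding estimates}, Duke Math. J. \textbf{161} (2012), 2549--2603.

\bibitem[Gut13]{Gut} L. Guth, \emph{Contraction of areas vs.\ topology of mappings}, Geom. Funct. Anal. \textbf{23} (2013), 1804--1902.

\bibitem[HS79]{HS} R. Hardt and L. Simon, \emph{Boundary regularity and embedded solutions for the oriented Plateau problem}, Ann. of Math. \textbf{110} (1979), 439--486.

\bibitem[Har14]{Har} J. Harrison, \emph{Soap film solutions to Plateau's problem}, J. Geom. Anal. \textbf{24} (2014), 271--297; arXiv:1106.5839.

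\bibitem[Har15]{OC} J. Harrison, \emph{Operator calculus of differential chains and differential forms}, J. Geom. Anal. \textbf{25} (2015), 357--420.

\bibitem[HP16]{HP} J. Harrison and H. Pugh, \emph{Existence and soap film regularity of solutions to Plateau's problem}, Adv. Calc. Var. \textbf{9} (2016), 357--394.

\bibitem[MNR23]{MNR} F. Maggi, M. Novack and D. Restrepo, \emph{Plateau borders in soap films and Gauss' capillarity theory}, arXiv:2310.20169.

\bibitem[Rei60]{Rei} E. R. Reifenberg, \emph{Solution of the Plateau problem for $m$-dimensional surfaces of varying topological type}, Acta Math. \textbf{104} (1960), 1--92.

\bibitem[Tis26]{Tis} J. Tissot, \emph{Plateau's problem via covering spaces}, arXiv:2607.23703.

\end{thebibliography}
\end{document}
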